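\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\va}{\vec{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A short proof for unconditional brushlet bases]{A Short Proof that Brushlets Form Unconditional Bases for Anisotropic Modulation and Triebel-Lizorkin Type Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

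\begin{abstract}
Nielsen has constructed explicit orthonormal bases of tensor product brushlets and proved that they characterize the anisotropic $\alpha$-modulation and $\alpha$-Triebel-Lizorkin spaces on $\R^d$. We give a short proof of this theorem for the full range $0\le\alpha<1$, $s\in\R$, $0<p,q<\infty$. After taking a small power, the coefficient operator and the reconstruction operator are both controlled pointwise by the same positive symmetric kernel. The argument treats both scales of spaces at once, and the only maximal inequality it uses is the scalar Hardy-Littlewood theorem on the line. It also yields unconditional convergence in the quasi-Banach range.
\end{abstract}

\maketitle

\section{Introduction}

An unconditional basis reduces questions about a smoothness space to questions about the sizes of coefficients. Wavelets do this for Besov and Triebel-Lizorkin spaces. The $\alpha$-modulation and $\alpha$-Triebel-Lizorkin spaces with $0\le\alpha<1$ are decomposition spaces \cite{FG,BN08} built on frequency partitions finer than the dyadic one, and they call for bases with a matching frequency structure.

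Brushlets \cite{Laeng,MC}, whose Fourier transforms are the local cosines of Coifman and Meyer \cite{CM}, can be fitted to such partitions. This was done for $d=1$ by Borup and Nielsen \cite{BN06}, and for $d=2$ by Nielsen \cite{N10} and, with an anisotropy, by Rasmussen \cite{Ras}. In \cite{N25}, Nielsen gave an explicit construction for every dimension $d\geq 2$ and every anisotropy. His main result, \cite[Theorem 4.7]{N25}, states that the brushlet coefficients characterize both scales of spaces for $0<p,q<\infty$, and that the brushlets form an unconditional basis when $p,q\ge1$.

The proof in \cite{N25}, which is the only one we know of, follows the scheme of Frazier and Jawerth \cite{FJ}, as does the proof of the dyadic analogue in \cite{N22}. It uses anisotropic versions of Peetre's maximal inequality and of the Fefferman-Stein inequality \cite{FS}, a vector-valued multiplier theorem, a separate maximal estimate for sums of brushlets, and the density of the Schwartz class. The modulation case is left to the reader. The purpose of this paper is to prove the theorem without any of these tools. The main points are as follows.

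\begin{enumerate}
\item A coefficient of $f$ is the integral of the product of a frequency piece of $f$ and a conjugated brushlet. This product is band-limited, so for $0<r<1$ Nikolskii's inequality moves the $r$th power inside the integral. For reconstruction, the $r$th power moves inside the sum by subadditivity. These two steps give Propositions \ref{prop:analysis} and \ref{prop:synthesis}.
\item The same positive kernel appears in both steps. It depends only on the absolute values of the coordinates, so it accounts for all $2^d$ peaks of a brushlet at once. It is a product of univariate kernels, so the anisotropy plays no role in estimating it. Since it is symmetric, the vector-valued bound follows from the scalar maximal theorem by duality.
\item Both estimates are pointwise and hold for all tempered distributions. They give Theorem \ref{th:main} for both scales together, including the basis property for $\min(p,q)<1$.
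\end{enumerate}

The basis is Nielsen's, and the proof of Proposition \ref{prop:onb} is his telescoping argument in condensed form. The individual devices are also known. Applying Nikolskii's inequality to a product is the standard way to prove the convolution inequality for band-limited functions in $L_p$, $p<1$; see \cite[\S1.5.1]{Tri}. Pointwise estimates between $r$th powers are familiar from Str\"omberg and Torchinsky \cite{ST}. The duality argument in Appendix \ref{app:max} belongs to the circle of ideas around Stein's inequality for conditional expectations \cite{SteinLP}; see also \cite{FS}. Iterated univariate maximal operators are used for brushlets in \cite{N22}. Our contribution is to combine these devices so that one kernel estimate proves the whole theorem.

No result of \cite{N25} is assumed. Beyond elementary analysis we quote two classical theorems, the univariate local cosine theorem and the Hardy-Littlewood theorem. They are stated in the appendices.

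\subsubsection*{Notation}
We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The constant $C$ may depend on the fixed data of the construction and on the exponents. It never depends on the functions being estimated, the rectangles $R,R'$, the index $n$, or the points involved.

\section{The setting and a preliminary inequality}

Fix the dimension $d$, an anisotropy $\va=(a_1,\dots,a_d)\in[1,\infty)^d$, and $\alpha\in[0,1)$. Put
\[
\nu=a_1+\dots+a_d,\qquad \beta=\frac1{1-\alpha},\qquad |\xi|_{\va,\infty}=\max_i|\xi_i|^{1/a_i}.
\]
For $x\in\R^d$, $|x|$ is the Euclidean norm and $x^+=(|x_1|,\dots,|x_d|)$. We use the unitary Fourier transform $\hat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-ix\cdot\xi}\,dx$ and write $\mu(D)f$ for the inverse transform of $\mu\hat f$. The pairing $\langle f,\psi\rangle$ of $f\in\cS'$ with $\psi\in\cS$ extends the inner product of $L_2$. For a countable family $h=\{h_R\}$ of functions,
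\[
\|h\|_{L_p(\ell_q)}=\Big\|\Big(\sum_R|h_R|^q\Big)^{1/q}\Big\|_{p},\qquad
\|h\|_{\ell_q(L_p)}=\Big(\sum_R\|h_R\|_p^q\Big)^{1/q}.
\]

We need Nikolskii's inequality in the following form.

\begin{lemma}\label{le:nik}
Let $0<r<1$. If $h\in\cS$ and $\hat h$ vanishes outside a set of measure $V<\infty$, then
\[
\Big(\int|h|\Big)^r\le V^{1-r}\int|h|^r .
\]
\end{lemma}

\begin{proof}
Fourier inversion gives $\|h\|_\infty\le V\|h\|_1$. Hence $\|h\|_1\le (V\|h\|_1)^{1-r}\int|h|^r$. If $h\neq0$, divide by $\|h\|_1^{1-r}$.
\end{proof}

\section{The anisotropic brushlet basis}\label{sec:basis}

This section recalls the construction of \cite[Section 3]{N25} and proves what we need about it.

\subsection{The partition of the frequency space}
For $j\ge1$ let $Q_j=\prod_{i=1}^d[-j^{\beta a_i},j^{\beta a_i})$. Divide the $i$th side of $Q_{j+1}$ into half-open intervals by cutting the $i$th side of $Q_j$ into $\lceil j^{a_i}\rceil$ equal parts, and each of the two remaining pieces into $\lceil j^{a_i-1}\rceil$ equal parts. By the mean value theorem, all these intervals have length $\asymp j^{(\beta-1)a_i}$. Their products form a grid $\mathcal A_j$ that partitions $Q_{j+1}$, with a subgrid $\mathcal B_j$ that partitions $Q_j$. Put
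\[
\cK_0=\{Q_1\},\qquad \cK_j=\mathcal A_j\setminus\mathcal B_j\quad(j\ge1),\qquad \cK=\bigcup_{j\ge0}\cK_j .
\]
Then $\cK$ is a partition of $\R^d$. For $R\in\cK_j$, let $t_R=\max(j,1)$, let $\xi_R$ be the center of $R$, let $\ell_R=(\ell_{R,1},\dots,\ell_{R,d})$ be its side lengths, and let $\delta_R=\operatorname{diag}(\ell_R)$. We have
\begin{equation}\label{eq:size}
\ell_{R,i}\asymp t_R^{(\beta-1)a_i},\qquad |R|\asymp t_R^{(\beta-1)\nu},\qquad \#\cK_j\lesssim(1+j)^\nu .
\end{equation}

Let $\kappa\ge3$ be a constant, to be fixed in Section \ref{sec:spaces}, and let $R^*$ be the closed rectangle with center $\xi_R$ and side lengths $\kappa\ell_R$. We call $R,R'\in\cK$ \emph{neighbors}, and write $R\sim R'$, if $R^*\cap R'^*\ne\emptyset$.

\begin{lemma}\label{le:geom}
\textup{(a)} $1+|\xi|_{\va,\infty}\asymp t_R^\beta$ for $\xi\in R^*$.

\textup{(b)} Neighbors have comparable side lengths in each direction, hence comparable volumes. The number of neighbors of a rectangle is uniformly bounded.
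\end{lemma}

\begin{proof}
Let $R\in\cK_j$, $j\ge1$. Then $|\xi_{R,i}|\le(j+1)^{\beta a_i}$ for every $i$, and $|\xi_{R,i}|\ge j^{\beta a_i}$ for some $i$. For $\xi\in R^*$ we have $|\xi_i-\xi_{R,i}|\lesssim j^{\beta a_i}/j$, since $a_i\ge1$. This proves (a) for large $j$, and the finitely many other rectangles only affect the constants.

If $R\sim R'$, then $t_R\asymp t_{R'}$ by (a), so the sides are comparable by \eqref{eq:size}. The neighbors of $R$ are therefore disjoint sets of volume $\asymp|R|$ inside a fixed dilate of $R$, which bounds their number.
\end{proof}

We measure smoothness at the scale of $R$ by
\[
\|\mu\|_{R,N}=\max_{|\gamma|\le N}\ \sup_{\xi\in R^*}\ \ell_R^\gamma\,|\partial^\gamma\mu(\xi)|,\qquad \mu\in C^\infty(\R^d),\ N\in\N .
\]

\subsection{Brushlets and their localization}
We use the univariate notation of Appendix \ref{app:brush}. Let $\ve_{j,i}=c_ij^{(\beta-1)a_i}$. In the subdivision that defines $\mathcal A_j$, the two outermost knots in direction $i$ receive the cutoff radius $\ve_{j+1,i}$, and all other knots receive $\ve_{j,i}$. The constants $c_i>0$ are fixed so small that the two radii of each interval add up to at most its length. Both ends of the $i$th side of $Q_j$ receive the radius $\ve_{j,i}$.

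For $R=I_1\times\dots\times I_d\in\cK$ and $n\in\N_0^d$, let $w_{R,n}=w_{I_1,n_1}\otimes\dots\otimes w_{I_d,n_d}$. Thus
\begin{equation}\label{eq:w}
\hat w_{R,n}(\xi)=\frac{2^{d/2}}{|R|^{1/2}}\,b_R(\xi)\prod_{i=1}^d\cos\Big(z_{n,i}\,\frac{\xi_i-\tau_{R,i}}{\ell_{R,i}}\Big),\qquad z_{n,i}=\pi\big(n_i+\tfrac12\big),
\end{equation}
where $\tau_R$ is the lower corner of $R$ and $b_R=b_{I_1}\otimes\dots\otimes b_{I_d}$. The radii are comparable to the side lengths and do not exceed them, so
\begin{equation}\label{eq:b}
\supp b_R\subset\tau_R+\delta_R[-1,2]^d\subset R^*,\qquad \|b_R\|_{R,N}\lesssim1 .
\end{equation}

\begin{proposition}\label{prop:onb}
The system $\cW=\{w_{R,n}:R\in\cK,\ n\in\N_0^d\}$ is an orthonormal basis for $L_2(\R^d)$.
\end{proposition}

\begin{proof}
For a rectangle $R=I_1\times\dots\times I_d$ with assigned radii, put $H_R=H_{I_1}\otimes\dots\otimes H_{I_d}$. Theorem \ref{th:CM}(ii), applied in each variable, gives the orthogonal sums $H_{Q_{j+1}}=\bigoplus_{R\in\mathcal A_j}H_R$ and $H_{Q_j}=\bigoplus_{R\in\mathcal B_j}H_R$. Hence
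\[
H_{Q_{j+1}}=H_{Q_j}\oplus\bigoplus_{R\in\cK_j}H_R .
\]
By induction and Theorem \ref{th:CM}(i), the brushlets with $R\in\cK_0\cup\dots\cup\cK_{j-1}$ form an orthonormal basis for $H_{Q_j}$. By Theorem \ref{th:CM}(iii), this space contains every $f\in L_2$ with $\hat f$ supported in the box $|\xi_i|\le j^{\beta a_i}-\ve_{j,i}$, $1\le i\le d$. These boxes exhaust $\R^d$ as $j\to\infty$, so $\cW$ is complete.
\end{proof}

All our decay estimates come from the next lemma.

\begin{lemma}\label{le:decay}
For $\mu\in C^\infty(\R^d)$, $N\in\N$ and $x\in\R^d$,
\[
|\mu(D)w_{R,n}(x)|\lesssim\|\mu\|_{R,N}\,|R|^{1/2}\,\big(1+|\delta_Rx^+-z_n|\big)^{-N}.
\]
\end{lemma}

\begin{proof}
Put $g(\eta)=(\mu b_R)(\tau_R+\delta_R\eta)$. Substitute $\xi=\tau_R+\delta_R\eta$ in the inversion formula and expand the cosines in \eqref{eq:w} into exponentials. This gives
\[
|\mu(D)w_{R,n}(x)|\le|R|^{1/2}\max_{z:\ z^+=z_n}\Big|\int g(\eta)\,e^{i(\delta_Rx-z)\cdot\eta}\,d\eta\Big| .
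\]
By \eqref{eq:b}, $g$ is supported in $[-1,2]^d$ and its derivatives up to order $N$ are $\lesssim\|\mu\|_{R,N}$. Integrate by parts $N$ times and use $|\delta_Rx-z|\ge|\delta_Rx^+-z^+|$.
\end{proof}

In particular, brushlet expansions make sense for distributions.

\begin{lemma}\label{le:dist}
\textup{(a)} For $f\in\cS'$ and $\psi\in\cS$ we have $\langle f,\psi\rangle=\sum_{R,n}\langle f,w_{R,n}\rangle\langle w_{R,n},\psi\rangle$, with absolute convergence.

\textup{(b)} If $|\lambda_{R,n}|\le Ct_R^B$ for some $B$ and $C$, then $\sum_{R,n}\lambda_{R,n}w_{R,n}$ converges in $\cS'$ to a distribution $f$ with $\langle f,w_{R,n}\rangle=\lambda_{R,n}$.
\end{lemma}

\begin{proof}
Put $T=t_R(1+|n|)$. By \eqref{eq:size}, $\sum_{R,n}T^{-N}<\infty$ for large $N$. Apply Lemma \ref{le:decay} with $\mu=\overline{\hat\psi}$ and $x=0$. The side lengths are polynomially bounded in $t_R$, and $t_R\lesssim1+|\xi|$ on $R^*$ by Lemma \ref{le:geom}(a). So for each $N$ there is a continuous seminorm $\varrho_N$ on $\cS$ such that
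\[
|\langle w_{R,n},\psi\rangle|\le\varrho_N(\psi)\,T^{-N}.
\]
Together with orthonormality, this proves (b). By \eqref{eq:w}, \eqref{eq:b} and Lemma \ref{le:geom}(a), each Schwartz seminorm of $\hat w_{R,n}$, and hence of $w_{R,n}$, grows at most like a power of $T$. The $L_2$-expansion of $\psi$ therefore converges absolutely in $\cS$. Pairing it with $f$ gives (a).
\end{proof}

\section{The smoothness spaces and their characterization}\label{sec:spaces}

We use the partition of unity of \cite[Section 4]{N25}. Let $T_R$ be the affine map with $(T_R\xi)_i=\xi_{R,i}+t_R^{(\beta-1)a_i}\xi_i$. Take a non-negative $\Psi\in C_c^\infty(\R^d)$ that equals $1$ on a cube containing all the sets $T_R^{-1}R$, and put
\[
\Psi_R=\Psi\circ T_R^{-1},\qquad \varphi_R=\frac{\Psi_R}{\sum_{R'\in\cK}\Psi_{R'}} .
\]
By \eqref{eq:size} we can now fix $\kappa$ so that $\supp\Psi_R\subset R^*$ for all $R$. The denominator is at least $1$. By Lemma \ref{le:geom}(b), on $R^*$ it is a sum of boundedly many terms, each with $\|\Psi_{R'}\|_{R,N}\lesssim1$. The quotient rule gives the last of the three properties
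\begin{equation}\label{eq:phi}
\sum_{R}\varphi_R=1,\qquad \supp\varphi_R\subset R^*,\qquad \|\varphi_{R'}\|_{R,N}\lesssim1\quad(R,R'\in\cK).
\end{equation}
For $f\in\cS'$ we write $f_R=\varphi_R(D)f$.

To a sequence $\lambda=\{\lambda_{R,n}\}$ we attach the step functions
\[
S_R\lambda=|R|^{1/2}\sum_{n\in\N_0^d}|\lambda_{R,n}|\,\one_{U(R,n)},\qquad U(R,n)=\{y\in\R^d:|\delta_Ry-z_n|<1\}.
\]
These are the sets $U(R,n)$ of \cite{N25}, because the anisotropic unit ball used there is the Euclidean unit ball. They have measure $\asymp|R|^{-1}$. For fixed $R$ they are pairwise disjoint, since the points $z_n$ are at distance at least $\pi$ from each other.

\begin{definition}
Let $s\in\R$ and $0<p,q<\infty$. The spaces $F^{s,\alpha}_{p,q}(\va)$ and $M^{s,\alpha}_{p,q}(\va)$ of tempered distributions, and the spaces $f^{s,\alpha}_{p,q}(\va)$ and $m^{s,\alpha}_{p,q}(\va)$ of sequences, are defined by finiteness of the quasi-norms
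\begin{align*}
\|f\|_{F^{s,\alpha}_{p,q}(\va)}&=\big\|\{|R|^{s/\nu}f_R\}_{R\in\cK}\big\|_{L_p(\ell_q)}, &
\|\lambda\|_{f^{s,\alpha}_{p,q}(\va)}&=\big\|\{|R|^{s/\nu}S_R\lambda\}_{R\in\cK}\big\|_{L_p(\ell_q)},\\
\|f\|_{M^{s,\alpha}_{p,q}(\va)}&=\big\|\{|R|^{s/\nu}f_R\}_{R\in\cK}\big\|_{\ell_q(L_p)}, &
\|\lambda\|_{m^{s,\alpha}_{p,q}(\va)}&=\big\|\{|R|^{s/\nu}S_R\lambda\}_{R\in\cK}\big\|_{\ell_q(L_p)}.
\end{align*}
\end{definition}

The coefficient operator and the reconstruction operator are
\[
C_\cW f=\{\langle f,w_{R,n}\rangle\}_{R,n},\qquad R_\cW\lambda=\sum_{R,n}\lambda_{R,n}w_{R,n}.
\]

\subsection{One kernel for both directions}
Define
\begin{equation}\label{eq:k}
k_R(x,y)=\prod_{i=1}^d\frac{\ell_{R,i}}{\big(1+\ell_{R,i}\big||x_i|-|y_i|\big|\big)^2},\qquad A_Rh(x)=\int k_R(x,y)h(y)\,dy .
\end{equation}
Note that $k_R(x,y)=k_R(y,x)$. Fix $0<r<1$. If $y\in U(R,n)$, then $|\delta_Ry^+-z_n|\le|\delta_Ry-z_n|<1$, and so
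\[
k_R(x,y)\ge4^{-d}|R|\,\big(1+|\delta_Rx^+-z_n|\big)^{-2d}.
\]
Lemma \ref{le:decay} with $N\ge2d/r$ and \eqref{eq:phi} now show that, for $\mu=1$ and for $\mu=\varphi_{R'}$,
\begin{equation}\label{eq:key}
|\mu(D)w_{R,n}(x)|^r\lesssim|R|^{r/2-1}\,k_R(x,y),\qquad x\in\R^d,\ y\in U(R,n).
\end{equation}
Integrating \eqref{eq:key} in $x$ will bound the coefficients by the frequency pieces. Integrating it in $y$ will give the converse.

\begin{proposition}\label{prop:analysis}
Let $f\in\cS'$ and $\lambda=C_\cW f$. Then, pointwise on $\R^d$,
\[
(S_R\lambda)^r\lesssim A_R\Big(\sum_{R'\sim R}|f_{R'}|^r\Big).
\]
\end{proposition}

\begin{proof}
Let $g=\sum_{R'\sim R}f_{R'}$. Since $\sum_{R'\sim R}\varphi_{R'}=1$ on $R^*$, we have $\lambda_{R,n}=\int g\,\overline{w_{R,n}}$. The function $g$ is smooth and all its derivatives have polynomial growth, so $g\,\overline{w_{R,n}}\in\cS$. The Fourier transform of this product is supported in the union of the difference sets $R'^*-R^*$, $R'\sim R$, which has measure $\lesssim|R|$ by Lemma \ref{le:geom}(b). For $y\in U(R,n)$, Lemma \ref{le:nik} and \eqref{eq:key} give
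\[
(S_R\lambda)(y)^r=|R|^{r/2}|\lambda_{R,n}|^r\lesssim|R|^{1-r/2}\int|g(x)|^r|w_{R,n}(x)|^r\,dx\lesssim\int k_R(x,y)|g(x)|^r\,dx .
\]
Finally, $|g|^r\le\sum_{R'\sim R}|f_{R'}|^r$, and $S_R\lambda$ vanishes outside the sets $U(R,n)$.
\end{proof}

\begin{proposition}\label{prop:synthesis}
Let $f\in\cS'$ and $\lambda=C_\cW f$. Then, pointwise on $\R^d$,
\[
|f_{R'}|^r\lesssim\sum_{R\sim R'}A_R\big((S_R\lambda)^r\big).
\]
\end{proposition}

\begin{proof}
Lemma \ref{le:dist}(a) with $\hat\psi(\xi)=(2\pi)^{-d/2}\varphi_{R'}(\xi)e^{-ix\cdot\xi}$ gives
\[
f_{R'}(x)=\sum_{R\sim R'}\sum_n\lambda_{R,n}\,\varphi_{R'}(D)w_{R,n}(x).
\]
Use the subadditivity of $t\mapsto t^r$, and average \eqref{eq:key} over $y\in U(R,n)$. We obtain
\[
|f_{R'}(x)|^r\lesssim\sum_{R\sim R'}\sum_n|\lambda_{R,n}|^r|R|^{r/2}\int_{U(R,n)}k_R(x,y)\,dy=\sum_{R\sim R'}A_R\big((S_R\lambda)^r\big)(x).\qedhere
\]
\end{proof}

\subsection{The main theorem}
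The following result contains \cite[Theorem 4.7]{N25}.

\begin{theorem}\label{th:main}
Let $s\in\R$, $\alpha\in[0,1)$ and $0<p,q<\infty$. Let $(X,Z)$ be either of the pairs
\[
\big(F^{s,\alpha}_{p,q}(\va),\,f^{s,\alpha}_{p,q}(\va)\big),\qquad \big(M^{s,\alpha}_{p,q}(\va),\,m^{s,\alpha}_{p,q}(\va)\big).
\]
Then $C_\cW\colon X\to Z$ and $R_\cW\colon Z\to X$ are bounded and inverse to each other. In particular, $X$ is a retract of $Z$, and
\begin{equation}\label{eq:equiv}
\|f\|_X\asymp\|C_\cW f\|_Z .
\end{equation}
The series $R_\cW\lambda$ converges unconditionally in $X$ for each $\lambda\in Z$, and $\cW$ is an unconditional basis for $X$.
\end{theorem}

\begin{proof}
Let $r=\frac12\min(1,p,q)$. Put $Y=L_{p/r}(\ell_{q/r})$ for the first pair and $Y=\ell_{q/r}(L_{p/r})$ for the second. Both exponents exceed $1$. The two positive operators
\[
\mathbf Ah=\{A_Rh_R\}_R,\qquad \mathbf Nh=\Big\{\sum_{R'\sim R}h_{R'}\Big\}_R
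\]
are bounded on $Y$. For $\mathbf A$ this is Lemma \ref{le:A}. For $\mathbf N$ it holds because $\sim$ is symmetric and the number of neighbors is bounded.

Given $f\in\cS'$, put $u_R=(|R|^{s/\nu}|f_R|)^r$ and $v_R=(|R|^{s/\nu}S_RC_\cW f)^r$. Then $\|u\|_Y=\|f\|_X^r$ and $\|v\|_Y=\|C_\cW f\|_Z^r$. Neighbors have comparable volumes, so Propositions \ref{prop:analysis} and \ref{prop:synthesis} say that
\[
v\lesssim\mathbf A\mathbf Nu,\qquad u\lesssim\mathbf N\mathbf Av .
\]
This proves \eqref{eq:equiv} for every $f\in\cS'$, in the sense that one side is finite exactly when the other is.

Now let $\lambda\in Z$. Keeping a single term in the quasi-norm gives
\begin{equation}\label{eq:single}
|\lambda_{R,n}|\lesssim|R|^{1/p-1/2-s/\nu}\|\lambda\|_Z .
\end{equation}
By \eqref{eq:size} and Lemma \ref{le:dist}(b), $R_\cW\lambda$ exists in $\cS'$ and $C_\cW R_\cW\lambda=\lambda$. Then \eqref{eq:equiv} gives $\|R_\cW\lambda\|_X\asymp\|\lambda\|_Z$. By Lemma \ref{le:dist}(a), $R_\cW C_\cW f=f$ for $f\in X$.

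For a finite set $\Lambda$ of indices, \eqref{eq:equiv} also gives
\[
\Big\|R_\cW\lambda-\sum_{(R,n)\in\Lambda}\lambda_{R,n}w_{R,n}\Big\|_X\asymp\|\lambda\one_{\Lambda^c}\|_Z .
\]
By dominated convergence, the right side tends to $0$ as $\Lambda$ increases to the whole index set in any order. So every $f\in X$ has an unconditionally convergent brushlet expansion. The expansion is unique, since the functionals $\langle\,\cdot\,,w_{R,n}\rangle$ are biorthogonal to $\cW$ and are continuous on $X$ by \eqref{eq:equiv} and \eqref{eq:single}.
\end{proof}

\begin{remark}
The space $Z$ is complete and does not involve $\Psi$. Thus the completeness of $X$, its independence of $\Psi$, and the density of Schwartz functions in $X$ follow from the theorem. Of the weight $|R|^{s/\nu}$ we used only that it is comparable on neighbors and bounded below by a power of $t_R$. The theorem therefore also holds with the weight $(1+|\xi_R|_{\va,\infty})^s$, which remains non-trivial when $\alpha=0$.
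\end{remark}

\appendix

\section{Local cosines on the line}\label{app:brush}

Fix a non-negative $\rho\in C^\infty(\R)$ with $\rho=0$ on $(-\infty,-1]$ and $\rho(t)^2+\rho(-t)^2=1$ for all $t$. For an interval $I=[\tau,\tau')$ with cutoff radii $\ve,\ve'>0$ at its endpoints, $\ve+\ve'\le|I|$, put
\[
b_I(\xi)=\rho\Big(\frac{\xi-\tau}{\ve}\Big)\rho\Big(\frac{\tau'-\xi}{\ve'}\Big),\qquad
\hat w_{I,n}(\xi)=\sqrt{\frac2{|I|}}\;b_I(\xi)\cos\Big(\pi\big(n+\tfrac12\big)\frac{\xi-\tau}{|I|}\Big),\quad n\in\N_0 .
\]
Let $H_I$ be the closed span of $\{w_{I,n}\}_{n\in\N_0}$ in $L_2(\R)$. The following is the theorem of Coifman and Meyer \cite{CM}, read on the Fourier side. Proofs are in \cite{AWW} and \cite[Chapter 1]{HW}.

\begin{theorem}\label{th:CM}
\textup{(i)} The functions $w_{I,n}$, $n\in\N_0$, are orthonormal.

\textup{(ii)} Suppose that $I$ and $J$ are adjacent and have the same radius at their common endpoint. Then $H_I\perp H_J$ and $H_I\oplus H_J=H_{I\cup J}$, where $I\cup J$ keeps the two outer radii.

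\textup{(iii)} $H_I$ contains every $f\in L_2(\R)$ with $\supp\hat f\subset[\tau+\ve,\tau'-\ve']$.
\end{theorem}

\section{An estimate for the averaging operators}\label{app:max}

The centered Hardy-Littlewood maximal operator $\mathcal M$ on the line is bounded on $L_p(\R)$ for $1<p\le\infty$. Moreover, $|\theta*g|\le\|\theta\|_1\mathcal Mg$ whenever $\theta\ge0$ is even, integrable and decreasing on $[0,\infty)$. See \cite[Chapter I, \S1 and Chapter III, \S2]{SteinSI}.

\begin{lemma}\label{le:A}
Let $1<p,q<\infty$, and let $A_R$ be given by \eqref{eq:k}. Then $\mathbf Ah=\{A_Rh_R\}_R$ is bounded on $L_p(\ell_q)$ and on $\ell_q(L_p)$.
\end{lemma}

\begin{proof}
All functions may be taken non-negative. The $i$th factor of $k_R(x,y)$ is at most $\theta(x_i-y_i)+\theta(x_i+y_i)$, where $\theta(t)=\ell_{R,i}(1+\ell_{R,i}|t|)^{-2}$ has integral $2$. Hence
\[
A_R1\le4^d,\qquad A_Rg\le g^*:=\widetilde{\mathcal M}_1\cdots\widetilde{\mathcal M}_d\,g .
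\]
Here $\widetilde{\mathcal M}_i$ is the operator $g\mapsto2\mathcal Mg(t)+2\mathcal Mg(-t)$ acting in the $i$th variable. The map $g\mapsto g^*$ does not depend on $R$, and it is bounded on every Lebesgue space with exponent in $(1,\infty]$. This already proves the claim for $\ell_q(L_p)$.

For $L_p(\ell_q)$, suppose first that $q\le p$. H\"older's inequality gives $(A_Rh_R)^q\lesssim A_R(h_R^q)$. If $\|g\|_{(p/q)'}\le1$, the symmetry of $k_R$ then yields
\[
\int g\sum_R(A_Rh_R)^q\lesssim\int\sum_Rh_R^q\,A_Rg\le\int g^*\sum_Rh_R^q\lesssim\|h\|_{L_p(\ell_q)}^q .
\]
Taking the supremum over $g$ proves the bound.

If $q>p$, then $q'<p'$, so $\mathbf A$ is bounded on $L_{p'}(\ell_{q'})$ by the first case. Since $\int\sum_Rg_R\,A_Rh_R=\int\sum_Rh_R\,A_Rg_R$, it is bounded on $L_p(\ell_q)$ by duality.
\end{proof}

\end{document}
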